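\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{problem}{Open problem}

\newcommand{\po}{$1$-p.o.}
\newcommand{\obs}{\tilde{\mathcal F}}
\DeclareMathOperator{\tw}{tw}

\title{Forbidden induced minors and series-parallel representations\\ of $1$-perfectly orientable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $1$-perfectly orientable if its edges can be directed so that every out-neighborhood is a clique. Hartinger and Milani\v c found ten graphs and two infinite families that are minimal forbidden induced minors for this class, and asked for the full list. We prove that: (i) every $1$-perfectly orientable graph is an induced subgraph of a minimal forbidden induced minor, and consequently the list has $2^{\Theta(N^2)}$ members with at most $N$ vertices, (ii) the list has only finitely many members of each clique number, (iii) every $1$-perfectly orientable graph has a tree decomposition whose bags are unions of two cliques, and has treewidth at most $2\omega-2$, which is sharp, and (iv) the $1$-perfectly orientable graphs are exactly the intersection graphs of mutually graftable subtrees of $2$-trees. We also disprove the 1993 conjecture of Bang-Jensen, Huang, and Prisner that these graphs can be represented by connected subgraphs of a cactus. By (iv), the conjecture becomes true when cacti are replaced with series-parallel graphs.
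\end{abstract}

\noindent\textbf{Keywords:} $1$-perfectly orientable graph, in-tournament digraph, induced minor, intersection graph, treewidth, tree-independence number\\
\noindent\textbf{MSC (2020):} 05C20, 05C62, 05C75, 05C83

\section{Introduction}

An orientation of a graph is {\it $1$-perfect} if any two out-neighbors of a vertex are adjacent, and a graph with such an orientation is {\it $1$-perfectly orientable} ({\it \po}). Skrien~\cite{Skrien} asked in 1982 for a characterization of these graphs. They include all chordal graphs and all circular arc graphs, and they can be recognized in polynomial time~\cite{BHP,UG}.

One approach to Skrien's question is through obstructions. Hartinger and Milani\v c~\cite{HM} showed that the class is closed under induced minors, so it is determined by its set $\obs$ of minimal forbidden induced minors. They proved that $\obs$ contains ten particular graphs, the graphs $\overline{C_{2k}}$ for $k\ge 3$, and the graphs $\overline{K_2+C_{2k+1}}$ for $k\ge 1$. This accounts for $O(N)$ members with at most $N$ vertices. They posed the problem of determining $\obs$. Bre\v sar, Hartinger, Kos, and Milani\v c~\cite{BHKM} solved it within the $K_4$-minor-free graphs and within the outerplanar graphs.

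A second approach is through intersection models. Two rooted subtrees of a graph are {\it graftable} if they are vertex-disjoint or one contains the root of the other. Urrutia and Gavril~\cite{UG} characterized \po~graphs as the intersection graphs of mutually graftable subtrees of a host graph, with no restriction on the host. Bang-Jensen, Huang, and Prisner~\cite{BHP} proved that intersection graphs of connected subgraphs of unicyclic graphs are \po, and conjectured that every \po~graph is the intersection graph of connected subgraphs of a cactus (see also~\cite{HM}).

More recent work concerns tree decompositions. Answering a question from~\cite{BHKM}, Dallard, Milani\v c, and \v Storgel~\cite{DMS1} bounded the treewidth of a \po~graph in terms of its clique number. In~\cite{DMS3} they bounded the tree-independence number of $K_{2,q}$-induced-minor-free graphs, and their results give the bound $3$ for \po~graphs. Milani\v c, Penev, Piva\v c, and Vu\v skovi\'c~\cite{MPPV} observed that every minimal separator of a \po~graph is a union of two cliques. Together with~\cite{DMS3}, this yields tree decompositions whose bags are covered by four cliques.

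We obtain the following results.
\begin{itemize}
\item Every \po~graph with $n\ge 2$ vertices is an induced subgraph of an explicit member of $\obs$ with $12n+2$ vertices (Theorem~\ref{thm:universal}). Hence $\obs$ has $2^{\Theta(N^2)}$ members with at most $N$ vertices (Corollary~\ref{cor:count}).
\item Every \po~graph $G$ has a tree decomposition in which each bag is a union of two cliques (Theorem~\ref{thm:decomposition}). Its tree-independence number is at most $2$ and its treewidth is at most $2\omega(G)-2$. Both bounds are optimal (Corollary~\ref{cor:tw}).
\item The host in the theorem of Urrutia and Gavril can always be taken to be a $2$-tree (Theorem~\ref{thm:host}). The cactus conjecture is false, even if all outerplanar hosts are allowed (Theorem~\ref{thm:cactus}).
\item For each $k$, only finitely many members of $\obs$ have clique number at most $k$ (Theorem~\ref{thm:finite}). Thus finitely many forbidden induced minors characterize the \po~graphs within any class of bounded clique number, such as the planar graphs (Corollary~\ref{cor:finite}).
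\end{itemize}
We do not list all members of $\obs$. The first result shows that such a list would have to exhibit every \po~graph inside one of its members. The last result shows that this is caused entirely by large cliques.

Section~\ref{sec:prelim} contains definitions and basic lemmas. The construction of obstructions is in Section~\ref{sec:universal}. Tree decompositions are treated in Section~\ref{sec:decomposition} and intersection models in Section~\ref{sec:host}. Section~\ref{sec:finite} deals with obstructions of bounded clique number.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A set $B\subseteq V(G)$ is {\it connected} if it is nonempty and $G[B]$ is connected. We write $N(B)$ for the set of vertices outside $B$ with a neighbor in $B$, and $N[B]=B\cup N(B)$. Two disjoint sets are {\it complete} ({\it anticomplete}) to each other if all (none) of the possible edges between them are present. Cliques may be empty, and $\omega(G)$ is the largest size of a clique. A vertex is {\it simplicial} if its neighborhood is a clique. A {\it hole} is an induced cycle of length at least four. In an orientation, $u\to v$ denotes an arc, $N^+(v)$ is the out-neighborhood of $v$, and $N^+[v]=N^+(v)\cup\{v\}$. In intersection graphs, two subgraphs are said to intersect if they share a vertex.

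An {\it induced minor} is obtained by deleting vertices and contracting edges. The set $\obs$ consists of the graphs, up to isomorphism, that are not \po~but all of whose proper induced minors are.

A {\it tree decomposition} of $G$ is a tree with a {\it bag} $W_t\subseteq V(G)$ at each node $t$, such that every edge lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree. Every clique is then contained in a bag. The {\it treewidth} $\tw(G)$ is the least $k$ for which there is a tree decomposition with bags of size at most $k+1$. The {\it tree-independence number} is the least $k$ for which there is one with no independent set of size $k+1$ in a bag. A {\it $2$-tree} is built from an edge by repeatedly adding a vertex adjacent to the two ends of an existing edge. The subgraphs of $2$-trees are the $K_4$-minor-free, or {\it series-parallel}, graphs.

We use the following results of Hartinger and Milani\v c.

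\begin{proposition}[\cite{HM}]\label{prop:HM}\leavevmode
\begin{enumerate}[(a)]
\item A graph is \po~if and only if every vertex $v$ can be assigned a clique $C_v\ni v$ so that $u\in C_v$ or $v\in C_u$ for every edge $uv$.
\item The class of \po~graphs is closed under taking induced minors and under adding simplicial vertices.
\item In a $1$-perfect orientation, every hole is a directed cycle.
\item The graphs $\overline{kK_2}$ are \po{}
\item A graph whose vertex set is a union of two cliques is \po~if and only if it is a circular arc graph.
\end{enumerate}
\end{proposition}

Fix a $1$-perfect orientation $D$ of $G$. For a connected set $B$, let
$$I(B)=\{w\in N(B)\mid w \text{ has an out-neighbor in } B\},\qquad O(B)=N(B)\setminus I(B)\,.$$
The next lemma is a form of a standard property of in-tournament digraphs (see~\cite{BHP}, and~\cite{BHKM} for the case of sinks). We include its short proof.

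\begin{lemma}\label{lem:sink}
Let $B$ be a connected set, and let $Z$ be a strong component of $D[B]$ that sends no arc to $B\setminus Z$.
\begin{enumerate}[(a)]
\item $O(B)\subseteq N^+(z)$ for every $z\in Z$. In particular, $O(B)$ is a clique.
\item If $Y$ is a connected set anticomplete to $B$, then $I(B)\cap N(Y)\subseteq O(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the set of vertices from which $Z$ is reachable in $D[B]$. Suppose that $w\notin R$ has a neighbor $b\in R$ but no out-neighbor in $R$. Given $z\in Z$, take a directed path $b=b_0,\ldots,b_k=z$ in $R$. We have $b_0\to w$. If $b_i\to w$ and $i<k$, then $w$ and $b_{i+1}$ are adjacent, so $b_{i+1}\to w$. Thus $z\to w$.

No vertex of $B\setminus R$ has an out-neighbor in $R$ or an in-neighbor in $Z$. By the previous paragraph, no such vertex has a neighbor in $R$, so $R=B$. Applying that paragraph to $w\in O(B)$ gives (a). Part (b) holds because no vertex has out-neighbors in both $B$ and $Y$.
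\end{proof}

\section{A universal family of minimal forbidden induced minors}\label{sec:universal}

Suppose that a hole has one edge $xy$ in a large clique and its other two vertices outside. In a $1$-perfect orientation, one of $x,y$ must send an arc out of the clique along the hole, and a vertex cannot do so for two holes whose outer vertices are non-adjacent. Our construction has one more such hole than there are vertices available to serve them.

Let $H$ be a graph with vertices $v_1,\ldots,v_n$, where $n\ge 2$, and with a fixed $1$-perfect orientation. In this section $N^+[v_i]$ refers to this orientation. Let $\Gamma$ be an auxiliary graph consisting of a cycle $x_1x_2\cdots x_{4n}x_1$ and the chord $x_2x_6$, where $x_{4i}=v_i$ and the other $3n$ vertices are new. Let $K$ be the set of these new vertices. Let $G_0$ be the join of $H$ with the complete graph on $K$. Then $\Gamma$ is a spanning subgraph of $G_0$.

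The vertices $v_i$ are pairwise at distance at least $4$ in $\Gamma$, so each edge $e$ of $\Gamma$ meets at most one of the sets $N_\Gamma[v_i]$. Regarding edges as two-element sets, put
$$L_e=\begin{cases}(K\cup N^+[v_i])\setminus e, & \text{if $e$ meets $N_\Gamma[v_i]$;}\\ K\setminus e, & \text{if $e$ meets none of these sets.}\end{cases}$$
In both cases $L_e\cup e$ is a clique of $G_0$.

The graph $F(H)$ is obtained from $G_0$ by adding, for each edge $e=xy$ of $\Gamma$, two vertices $a_{e,x}$ and $a_{e,y}$ with
$$N(a_{e,x})=\{x,a_{e,y}\}\cup L_e\,,\qquad N(a_{e,y})=\{y,a_{e,x}\}\cup L_e\,.$$
Thus $Q_e=(x,a_{e,x},a_{e,y},y)$ is a hole, and it is complete to the clique $L_e$. The graph $F(H)$ has $4n+2(4n+1)=12n+2$ vertices and contains $H$ as an induced subgraph.

\begin{theorem}\label{thm:universal}
For every \po~graph $H$ with at least two vertices, $F(H)\in\obs$. Consequently, a graph is $1$-perfectly orientable if and only if it is a proper induced subgraph of a member of $\obs$.
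\end{theorem}

\begin{proof}
Write $F=F(H)$. For an edge $e=xy$ of $\Gamma$, let $F_e=F-\{a_{e,x},a_{e,y}\}$.

\medskip\noindent{\it The graph $F$ is not \po{}}
In a $1$-perfect orientation each $Q_e$ would be a directed cycle, so each edge $e$ of $\Gamma$ would have an end $x$ with $x\to a_{e,x}$. Since $|E(\Gamma)|>|V(\Gamma)|$, some vertex $x$ would play this role for two edges $e$ and $f$. This is impossible, as $a_{e,x}$ and $a_{f,x}$ are non-adjacent.

\medskip\noindent{\it Each graph $F_e$ is \po{}}
The graph $\Gamma-e$ is connected and has exactly one cycle. Direct that cycle cyclically and all other edges towards it. This gives a bijection $\varphi:V(\Gamma)\to E(\Gamma)\setminus\{e\}$ with $x\in\varphi(x)$ for all $x$. For $x\in V(\Gamma)$ with $\varphi(x)=f=xy$, define the cliques
$$C_x=\{x,a_{f,x}\}\cup L_f,\qquad C_{a_{f,x}}=\{a_{f,x},a_{f,y}\}\cup L_f,\qquad C_{a_{f,y}}=\{a_{f,y},y\}\cup L_f\,.$$
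The condition of Proposition~\ref{prop:HM}(a) clearly holds for the edges incident with $a_{f,x}$ or $a_{f,y}$. It remains to check it for an edge $uw$ of $G_0$.
\begin{itemize}
\item Let $u,w\in V(H)$, say $u\to w$. The other end of $\varphi(u)$ lies in $K$, so $w\in L_{\varphi(u)}\subseteq C_u$.
\item Let $u,w\in K$. As $\varphi$ is injective, we may assume that $\varphi(u)\ne uw$. Then $w\in L_{\varphi(u)}\subseteq C_u$.
\item Let $u\in V(H)$ and $w\in K$. If $\varphi(u)\neq uw$, then again $w\in C_u$. Otherwise $w\in N_\Gamma[u]$, and the edge $\varphi(w)$ meets $N_\Gamma[u]$ but does not contain $u$. Hence $u\in L_{\varphi(w)}\subseteq C_w$.
\end{itemize}

\noindent{\it Every proper induced minor of $F$ is \po{}}
Let $F'$ arise from $F$ by one vertex deletion or one edge contraction. By Proposition~\ref{prop:HM}(b), it suffices to reduce $F'$ to an induced minor of some $F_e$ by successively removing simplicial vertices. There are four cases.

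\smallskip\noindent (1) {\it A vertex is deleted.} It lies on some hole $Q_e$ with $e=xy$. The rest of $Q_e$ is a path complete to $L_e$. Those of $a_{e,x},a_{e,y}$ that remain can be removed in turn as ends of this path, and each is simplicial when removed. What is left is an induced subgraph of $F_e$.

\smallskip\noindent (2) {\it An edge of some $Q_e$ is contracted.} The hole becomes a triangle complete to $L_e$. The vertices of this triangle that do not arise from an end of $e$ are simplicial. Removing them leaves $F_e$ or $F_e/e$.

\smallskip\noindent (3) {\it An edge $a_{e,x}w$ with $w\in L_e$ is contracted.} Since $N[a_{e,x}]\subseteq N[w]$, the result is isomorphic to $F-a_{e,x}$, and case (1) applies.

\smallskip\noindent (4) {\it An edge $uw\in E(G_0)\setminus E(\Gamma)$ is contracted to a vertex $z$.} Name its ends so that either $w\in K$, or $u\to w$ in $H$. Let $e=uy$ be any edge of $\Gamma$ at $u$. Then $w\in L_e$. In $F'$, the clique $(L_e\setminus\{w\})\cup\{z\}$ is complete to the path $y,a_{e,y},a_{e,u}$. Hence $a_{e,u}$ is simplicial, and after its removal so is $a_{e,y}$. Removing both leaves $F_e/uw$.

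\medskip
This proves that $F\in\obs$. The last assertion follows, since all proper induced subgraphs of members of $\obs$ are \po{}
\end{proof}

\begin{corollary}\label{cor:count}
The set $\obs$ has $2^{\Theta(N^2)}$ members with at most $N$ vertices.
\end{corollary}

\begin{proof}
The upper bound holds for any set of graphs. For the lower bound, let $n=\lfloor (N-2)/12\rfloor$. Adding $\lceil n/2\rceil$ pairwise non-adjacent vertices with arbitrary neighborhoods to a clique of size $\lfloor n/2\rfloor$ gives at least $2^{\lfloor n^2/4\rfloor}/n!$ non-isomorphic graphs. They are \po~by Proposition~\ref{prop:HM}(b). By Theorem~\ref{thm:universal}, each is an induced subgraph of a member of $\obs$ with at most $N$ vertices. Such a member has at most $2^N$ induced subgraphs, so there are at least $2^{(1/576-o(1))N^2}$ of them.
\end{proof}

\section{Tree decompositions into pairs of cliques}\label{sec:decomposition}

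A {\it paired decomposition} of a graph is a tree decomposition in which each node is labeled with an unordered pair $(X,X')$ of cliques, possibly equal, so that its bag is $X\cup X'$ and the labels of any two adjacent nodes have a member in common. The last condition will be needed in Section~\ref{sec:host}.

\begin{theorem}\label{thm:decomposition}
Every nonempty $1$-perfectly orientable graph $G$ has a paired decomposition in which every bag has at most $2\omega(G)-1$ vertices.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. If $G$ is complete, a single node suffices, so assume that it is not. Fix a $1$-perfect orientation $D$ and put $\omega=\omega(G)$. Call a paired decomposition of an induced subgraph of $G$ {\it good} if its bags have at most $2\omega-1$ vertices. Call a connected set $B$ {\it tame} if $N[B]\ne V(G)$ and $I(B)\subseteq N^+(y)$ for some vertex $y$. In that case $I(B)$ is a clique with at most $\omega-1$ vertices.

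\begin{claim}
If $B$ is tame, then $G[N[B]]$ has a good decomposition with a node labeled $(I(B),O(B))$.
\end{claim}

We first describe how such decompositions are combined. Let $B'$ be a tame set for which the claim holds. Suppose that $U$ is disjoint from $B'$, and that a good decomposition of $G[U]$ has a node $t$ labeled $(X,X')$ with
\begin{equation}\label{eq:attach}
N(B')\subseteq X\cup X'\qquad\text{and}\qquad I(B')\subseteq X\,.
\end{equation}
Join $t$ to the node $(I(B'),O(B'))$ of the decomposition of $G[N[B']]$ through a new node labeled $(X,O(B'))$. The new bag contains $N(B')=U\cap N[B']$ and is contained in the bag of $t$. We therefore obtain a good decomposition of $G[U\cup B']$. We call this {\it attaching $B'$ at $t$}.

We prove the claim by induction on $|B|$. Write $I=I(B)$ and $O=O(B)$.

Suppose first that $N(B)$ is a clique. As $N[B]\neq V(G)$, the outer induction gives a good decomposition of $G[N[B]]$. Some node, labeled $(X,X')$ say, has $N(B)$ in its bag. Append to this node a path of three nodes labeled $(X,N(B))$, $(O,N(B))$, and $(I,O)$, in this order. The result is as required.

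Now suppose that $N(B)$ is not a clique. Let $Z$ be a strong component of $D[B]$ that sends no arc to $B\setminus Z$. Let $I_1$ be the set of vertices of $I$ with an in-neighbor in $Z$, and let $I_0=I\setminus I_1$. By Lemma~\ref{lem:sink}(a), both $Z$ and $I_1$ are complete to $O$. Since $I$ and $O$ are cliques and their union is not, $I_0\neq\emptyset$.

Let $Y$ be the vertex set of the component of $G[(B\setminus Z)\cup I_0]$ that contains the clique $I_0$, and let $M=N(Y)\cap Z$. Since $B\cup I_0$ is connected, $M\neq\emptyset$. No arc goes from $Z$ to $Y$, so $M\subseteq O(Y)$. As $O(Y)$ is a clique, and $M\cup I_1$ is complete to the clique $O$, the set
$$X=O\cup M\cup (I_1\cap O(Y))$$
is a clique. Two adjacent nodes labeled $(I,O)$ and $(I,X)$ form a good decomposition of $G[N(B)\cup M]$, because $I\cup X=N(B)\cup M$ and $|I|+|X|\le 2\omega-1$.

Let $B'$ be the vertex set of a component of $G[B\setminus M]$. Then $|B'|<|B|$, $N[B']\ne V(G)$, and $N(B')\subseteq I\cup X$. Moreover $I(B')\subseteq I\cup M$, since no vertex of $O$ has an out-neighbor in $B$. We show that $B'$ is tame and that $I(B')$ is contained in $I$ or in $X$.
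\begin{itemize}
\item Suppose that $B'\cap Z=\emptyset$. No arc goes from $M$ to $B'$, so $I(B')\subseteq I$, and $B'$ is tame because $B$ is.
\item Suppose that $B'\cap Z\ne\emptyset$. By the definition of $M$, the set $Y$ induces a component of $G[(B\setminus M)\cup I_0]$. The set $B'$ is connected in this graph and is not contained in $Y$, so it is disjoint from and anticomplete to $Y$. Hence $I(B')\subseteq I_1\cup M$. Also $I_1\cup M\subseteq N(Y)$, since $I_1$ is complete to the nonempty set $I_0\subseteq Y$. Lemma~\ref{lem:sink}(b) gives $I(B')\subseteq O(Y)$. Thus $I(B')\subseteq X$, and $B'$ is tame by Lemma~\ref{lem:sink}(a).
\end{itemize}
By induction, all these sets $B'$ can be attached at the node $(I,X)$. This proves the claim.

Finally, take an inclusion-minimal set $S$, possibly empty, separating two non-adjacent vertices of $G$. Then $G-S$ has two components with vertex sets $A$ and $B$ such that $N(A)=N(B)=S$. By Lemma~\ref{lem:sink}, we have $I(B)\subseteq O(A)$, so $B$ is tame. In the same way, the vertex set $B'$ of any other component of $G-S$ satisfies $I(B')\subseteq O(B)$ and is tame. Apply the claim to $B$, and attach each $B'$ at the node $(I(B),O(B))$, using $O(B)$ as the clique $X$ in~\eqref{eq:attach}. This gives a good decomposition of $G$.
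\end{proof}

\begin{corollary}\label{cor:tw}
Every nonempty \po~graph $G$ has a tree decomposition in which each bag induces a co-bipartite circular arc graph. Its tree-independence number is at most $2$, and $\tw(G)\le 2\omega(G)-2$. Both bounds are attained for every value $\omega(G)\geq 2$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:decomposition} with Proposition~\ref{prop:HM}(e). For $k\ge2$, the \po~graph $\overline{kK_2}$ has clique number $k$ and minimum degree $2k-2$, so its treewidth is at least $2k-2$. It is not chordal, so it has no tree decomposition whose bags are all cliques.
\end{proof}

\section{A characterization in terms of subtrees of $2$-trees}\label{sec:host}

We now restrict the host graph in the characterization of Urrutia and Gavril~\cite{UG}.

\begin{theorem}\label{thm:host}
A graph is $1$-perfectly orientable if and only if it is the intersection graph of a family of mutually graftable rooted subtrees of a $2$-tree.
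\end{theorem}

\begin{proof}
Given such a family, let $C_v$ be the set of vertices whose subtrees contain the root of the subtree of $v$. These cliques satisfy Proposition~\ref{prop:HM}(a).

Conversely, fix a $1$-perfect orientation and a paired decomposition of $G$. For each vertex $v$, choose a node whose bag contains the clique $N^+[v]$. If its label is $(X,X')$, give it a new neighbor labeled $(X,N^+[v])$. The decomposition remains paired, and now every clique $N^+[v]$ is a member of some label.

We build a $2$-tree $R$ in which each vertex $p$ carries a clique $\kappa(p)$ of $G$. Each node $t$ of the decomposition will receive an edge $e_t$ of $R$ whose ends carry the two members of the label of $t$. Root the decomposition tree, and start with a single edge for the root. Process the other nodes so that parents precede children. Suppose that $s$ has parent $t$ and label $(X,X')$, where $X$ also occurs in the label of $t$. Add a vertex $p$ with $\kappa(p)=X'$, adjacent to both ends of $e_t$. Let $e_s$ join $p$ to an end of $e_t$ that carries $X$.

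Let $R_v=\{p\mid v\in\kappa(p)\}$. This set induces a connected subgraph at every stage at which it is nonempty. Indeed, suppose that $p$ is added as above and $v\in\kappa(p)$. If $v$ is in the bag of $t$, then $p$ is adjacent to an earlier vertex of $R_v$. Otherwise, by the subtree property of tree decompositions, $v$ is in no bag processed before $s$, and $p$ is the first vertex of $R_v$.

Let $T_v$ be a spanning tree of $R[R_v]$, rooted at a vertex carrying $N^+[v]$. If $u\to v$, then $T_v$ contains the root of $T_u$. If $u$ and $v$ are distinct and non-adjacent, then $T_u$ and $T_v$ are disjoint, since every $\kappa(p)$ is a clique.
\end{proof}

In particular, every \po~graph is the intersection graph of connected subgraphs of a series-parallel graph. Every cactus is outerplanar, and every outerplanar graph is series-parallel. The next theorem shows that neither of the two smaller classes suffices.

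\begin{theorem}\label{thm:cactus}
There is a $1$-perfectly orientable graph with $10$ vertices that is not the intersection graph of connected subgraphs of any outerplanar graph. In particular, the conjecture of Bang-Jensen, Huang, and Prisner is false.
\end{theorem}

\begin{proof}
Take the octahedron $\overline{3K_2}$, with non-adjacent pairs $\{x_i^0,x_i^1\}$ for $i=1,2,3$. For each of the four vectors $\varepsilon\in\{0,1\}^3$ with even sum, add a simplicial vertex $s_\varepsilon$ adjacent to $x_1^{\varepsilon_1}$, $x_2^{\varepsilon_2}$, and $x_3^{\varepsilon_3}$. The resulting graph is \po~by Proposition~\ref{prop:HM}(b) and (d).

Suppose that it is represented by connected vertex sets $R(v)$ in an outerplanar graph. Draw the host with its vertices on a circle and its edges as non-crossing chords. Two disjoint connected sets cannot {\it interleave}: there are no four points that belong alternately to the two sets in cyclic order. Hence, for each $i$, we can remove two points of the circle, neither a vertex of the host, to obtain open arcs $A_i^0\supseteq R(x_i^0)$ and $A_i^1\supseteq R(x_i^1)$. Choose the six removed points to be distinct. Let $J_i^a$ be the smallest closed subarc of $A_i^a$ containing $R(x_i^a)$.

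The six points divide the circle into six open arcs. Each of them lies in $A_1^{\delta_1}\cap A_2^{\delta_2}\cap A_3^{\delta_3}$ for exactly one $\delta\in\{0,1\}^3$. The vectors of consecutive arcs differ in one coordinate, so at most three of the four vectors with odd sum occur. Let $\delta$ be a vector with odd sum that does not occur. Then $J_1^{\delta_1}$, $J_2^{\delta_2}$, and $J_3^{\delta_3}$ have no common point. They pairwise intersect, because the vertices $x_i^{\delta_i}$ are pairwise adjacent. By the Helly property of intervals, these three arcs cover the circle.

The vector $\varepsilon=(1,1,1)-\delta$ has even sum. For each $i$, the set $R(s_\varepsilon)\cup R(x_i^{\varepsilon_i})$ is connected, is disjoint from $R(x_i^{\delta_i})$, and has a point outside $J_i^{\delta_i}$. The endpoints of $J_i^{\delta_i}$ belong to $R(x_i^{\delta_i})$, and the two sets do not interleave. Therefore $R(s_\varepsilon)$ is disjoint from $J_i^{\delta_i}$. As this holds for $i=1,2,3$, the set $R(s_\varepsilon)$ is empty, a contradiction.
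\end{proof}

\begin{problem}
Can all $1$-perfectly orientable graphs be represented by connected subgraphs of hosts from a proper minor-closed subclass of the series-parallel graphs?
\end{problem}

\section{Minimal forbidden induced minors of bounded clique number}\label{sec:finite}

The graph $F(H)$ has a clique containing about a quarter of its vertices. In this section we show that every large member of $\obs$ has a large clique. We follow the method of Lagergren~\cite{Lagergren} for minor obstructions of bounded treewidth, which shortens a graph between two equivalent separations joined by disjoint paths. For induced minors there is an additional difficulty: contracting the paths may create edges that cannot be deleted. We use $1$-perfect orientations to show that this happens in only a bounded number of places.

A {\it separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its {\it order} is $|A\cap B|$. A {\it chain} of length $L$ is a sequence of separations $(A_1,B_1),\ldots,(A_L,B_L)$ with $A_i\subsetneq A_{i+1}$ and $B_i\supseteq B_{i+1}$ for all $i<L$. It is {\it linked} if its members have the same order $h$ and there are $h$ disjoint paths from $A_1\cap B_1$ to $A_L\cap B_L$. The following lemma is standard (compare~\cite{Thomas,Lagergren}).

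\begin{lemma}\label{lem:chain}
Let $w,L\geq 1$ and $N=L^{w+1}$. Every graph $G$ with $\tw(G)<w$ and more than $wN^N$ vertices has a linked chain of length $L$ and order at most $w$.
\end{lemma}

\begin{proof}
Take a rooted tree decomposition with bags $W_t$ of size at most $w$, none contained in an adjacent bag. Let $V_t$ be the union of the bags at $t$ and its descendants. The tree has more than $N^N$ nodes, so it has a path on $N$ nodes starting at the root, or a node with $N$ children. In the first case, take the separations $(V_t,(V(G)\setminus V_t)\cup W_t)$ for the nodes $t$ of the path, from the bottom up. In the second case, let $t$ have children $s_1,\ldots,s_N$, and take $A_i=W_t\cup V_{s_1}\cup\cdots\cup V_{s_i}$ and $B_i=(V(G)\setminus A_i)\cup W_t$. Either way we obtain a chain of length $N$ with orders at most $w$.

We show by induction on $h$ that a chain of length $L^{h+1}$ with orders at most $h$ yields a linked chain of length $L$ and order at most $h$. This is trivial for $h=0$. For $h>0$, divide the chain into $L^h$ consecutive blocks of length $L$, and suppose that no block is linked. Consider a block with first member $(A,B)$ and last member $(A',B')$. There is a separation $(A'',B'')$ of order less than $h$ with $A\subseteq A''\subseteq A'$ and $B\supseteq B''\supseteq B'$. Indeed, either a member of the block has order less than $h$, or Menger's theorem in $G[B\cap A']$ provides such a separation. One such separation from each block gives a chain of length $L^h$ with orders at most $h-1$.
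\end{proof}

\begin{theorem}\label{thm:finite}
There is a computable function $f$ such that every $F\in\obs$ has at most $f(\omega(F))$ vertices.
\end{theorem}

\begin{proof}
Let $F\in\obs$ and $w=2\omega(F)$. Deleting a vertex of $F$ leaves a \po~graph, so Corollary~\ref{cor:tw} gives $\tw(F)<w$. By Lemma~\ref{lem:chain}, it suffices to bound, by a computable function of $w$, the length of a linked chain $(A_i,B_i)$ of order $h\le w$ in $F$.

Put $S_i=A_i\cap B_i$, and let $P_1,\ldots,P_h$ be the disjoint paths of the chain. Each $P_a$ meets each $S_i$, and hence does so in exactly one vertex $s_i^a$. The vertices of $P_a$ before $s_i^a$ lie in $A_i\setminus B_i$, and those after it lie in $B_i\setminus A_i$. For $i<j$, let $P_a[i,j]$ be the vertex set of the subpath from $s_i^a$ to $s_j^a$, which may be a single vertex. We discard the last separation, so that $A_i\ne V(F)$ for all remaining $i$.

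Identify each $S_i$ with $\{1,\ldots,h\}$ by means of the paths. The {\it trace} of a $1$-perfect orientation of $F[A_i]$ consists of its restriction to $S_i$, together with the set of vertices of $S_i$ having an out-neighbor in $A_i\setminus S_i$. The {\it type} of $i$ consists of the graph $F[S_i]$ and the set of all such traces. The number of types is bounded by a computable function of $w$. If the chain is long enough, we may therefore pass to a subchain of $4\binom w2+2$ separations of the same type. We renumber them consecutively and derive a contradiction.

Let $a\neq b$ be such that $s_i^a$ and $s_i^b$ are non-adjacent for one, and hence every, index $i$. Call $i$ {\it bad} for $\{a,b\}$ if some edge joins $P_a[i,i+1]$ to $P_b[i,i+1]$.

\begin{claim}
At most four indices are bad for $\{a,b\}$.
\end{claim}

Suppose otherwise. For the proof of the claim we keep only six separations, numbered $0,\ldots,5$, chosen so that each of the sets
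$$U_m=P_a[m-1,m]\cup P_b[m-1,m]\,,\qquad m=1,\ldots,5,$$
is connected. They all lie in the proper induced subgraph $F[A_5]$, of which we fix a $1$-perfect orientation.

For $1\le m\le 4$, take shortest paths from $s_m^a$ to $s_m^b$ in $F[U_m]$ and in $F[U_{m+1}]$. Their interiors lie in $A_m\setminus B_m$ and in $B_m\setminus A_m$, respectively. Together they form a hole, which is a directed cycle. We can thus write $\{s_m^a,s_m^b\}=\{\ell_m,r_m\}$ so that
$$\ell_m\to x_m\ \text{ for some } x_m\in U_m\setminus B_m\,,\qquad r_m\to y_m\ \text{ for some } y_m\in U_{m+1}\setminus A_m\,.$$
We have the following property.
\begin{quote}
$(*)$ For $1\le m<m'\le 4$, no path from $\ell_m$ to $r_{m'}$ within $P_a[m,m']\cup P_b[m,m']$ avoids both $r_m$ and $\ell_{m'}$.
\end{quote}
Indeed, a shortest such path, extended by $x_m$ and $y_{m'}$, would be an induced path whose two end edges are directed towards its ends. Some vertex of it would have two non-adjacent out-neighbors.

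By $(*)$, the vertices $\ell_m$ and $r_{m'}$ never lie on the same path when $m<m'$. Hence we may assume that all $r_m$ lie on $P_a$ and all $\ell_m$ lie on $P_b$.

If $r_1=r_2$, then $y_1$ is a neighbor of $r_2$. Thus $y_1\notin\{r_2,\ell_2\}$, and so $y_1\in A_2\setminus B_2$. Since $y_2\in B_2\setminus A_2$, the vertex $r_2$ has two non-adjacent out-neighbors, which is impossible. Therefore $r_1\ne r_2$. The symmetric argument with $x_3$ and $x_4$ gives $\ell_3\neq \ell_4$. Now $P_b[1,3]\cup P_a[2,4]$ is connected, because $U_3$ is. It contains $\ell_1$ and $r_4$, and it avoids $r_1$ and $\ell_4$. This contradicts $(*)$ and proves the claim.

\medskip
We return to the subchain. It has $4\binom w2+1$ pairs of consecutive separations, so by the claim some index $i$ is bad for no pair $\{a,b\}$. Delete the vertices of $B_i\cap A_{i+1}$ that lie on none of the paths, and contract each $P_a[i,i+1]$ to one vertex. By the choice of $i$, the resulting induced minor $F'$ is exactly the graph obtained by gluing $F[A_i]$ to $F[B_{i+1}]$, with $s_i^a$ identified with $s_{i+1}^a$ for every $a$. Since $|A_i|<|A_{i+1}|$, it has fewer vertices than $F$. Hence it has a $1$-perfect orientation $D'$.

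The indices $i$ and $i+1$ have the same type, so $F[A_{i+1}]$ has a $1$-perfect orientation $D''$ with the same trace as $D'[A_i]$. The orientations $D''$ and $D'[B_{i+1}]$ agree on $S_{i+1}$, and together they orient $F$. Suppose that $s\in S_{i+1}$ has an out-neighbor in $A_{i+1}\setminus S_{i+1}$. Then in $D'$ it has one in $A_i\setminus S_i$, and therefore none in $B_{i+1}\setminus S_{i+1}$. It follows that every out-neighborhood in the combined orientation is an out-neighborhood in $D''$ or in $D'[B_{i+1}]$. Thus $F$ is \po, a contradiction.
\end{proof}

\begin{corollary}\label{cor:finite}
For every $k$, the set $\obs_k=\{F\in\obs\mid \omega(F)\le 2k\}$ is finite and can be computed from $k$. A graph $G$ with $\omega(G)\le k$ is $1$-perfectly orientable if and only if it has no induced minor in $\obs_k$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:finite}, since membership in $\obs$ is decidable. If $G$ is \po, then it has no induced minor in $\obs$. Otherwise, let $G'$ be a minimal induced subgraph of $G$ that is not \po{} By Corollary~\ref{cor:tw}, applied to $G'$ minus a vertex, $\tw(G')\le 2k-1$. Some $F\in\obs$ is an induced minor of $G'$, and $\omega(F)\le\tw(F)+1\le\tw(G')+1\le 2k$.
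\end{proof}

The function $f$ given by our proof grows very quickly, while the graphs $F(H)$ only show that it must grow at least linearly.

\begin{problem}
Is the number of vertices of every $F\in\obs$ bounded by a polynomial in $\omega(F)$?
\end{problem}

\end{document}
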